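\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}

\title[Algorithms attaining Dirichlet's exponent]{On multidimensional continued fraction algorithms that attain Dirichlet's exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
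\begin{abstract}
We prove that in every dimension $d\ge2$ there are memoryless continued fraction algorithms with nonnegative matrices that satisfy Lagarias' conditions and attain Dirichlet's exponent $1+1/d$. All their Lyapunov exponents except the first coincide, and for almost every vector all convergents satisfy Dirichlet's inequality up to a power of the logarithm. Such an algorithm can be obtained from the Selmer, Brun, or Jacobi--Perron algorithm by a change on a set of arbitrarily small measure. We also show that no algorithm satisfying Lagarias' conditions achieves this with a constant in place of the logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}
In this paper we determine the best approximation exponent that a multidimensional continued fraction algorithm can have. We consider the \emph{memoryless} (or \emph{Markovian}) algorithms of Lagarias~\cite{Lag93}, in which the matrix applied at each step depends only on the current point. The algorithms of Selmer, Brun, and Jacobi--Perron are of this kind; see~\cite{Sch00}. Under five conditions, called (H1) to (H5), Lagarias showed that the uniform approximation exponent of a $d$-dimensional algorithm $A$ equals $1-\lambda_2(A)/\lambda_1(A)$ almost everywhere, where $\lambda_1(A)\ge\cdots\ge\lambda_{d+1}(A)$ are the Lyapunov exponents. These exponents add up to zero. Hence the approximation exponent is at most Dirichlet's exponent $1+1/d$, with equality if and only if $\lambda_2(A)=\cdots=\lambda_{d+1}(A)$.

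For $d\ge2$ the inequality was expected to be strict; see the introduction of Berth\'e, Steiner, and Thuswaldner~\cite{BST21}. Strictness follows whenever the Lyapunov spectrum is simple. Simplicity was proved for the Jacobi--Perron algorithm by Broise-Alamichel and Guivarc'h~\cite{BG01}, for Selmer's algorithm by Herrera Torres (see~\cite{FS21}), and for the triangle and Cassaigne algorithms by Fougeron and Skripchenko~\cite{FS21}. In fact, the classical algorithms seem to be far from optimal. Negativity of $\lambda_2$ is known for them only in some cases with $d\le3$, see e.g.~\cite{Har02,BST21}, and the experiments in~\cite{BST21} indicate that it fails for large~$d$. This raised the question whether some memoryless algorithm acting on a set of positive measure is strongly convergent in all dimensions. The question is taken up again by Ito, Langeveld, and Thuswaldner~\cite{ILT26}, who point out that the known examples need matrices with negative entries. Algorithms based on lattice reduction \cite{Lag94,KLM07,BS10} give very good approximations in all dimensions, but they carry a lattice or a quadratic form along with the point. The two types of algorithms are compared in the survey~\cite{BDK24}.

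We show that memory is not needed to reach the optimal exponent. For every $d\ge2$ we construct an algorithm with nonnegative matrices that satisfies (H1) to (H5) and whose convergents $\bp_i^{(n)}/q_i^{(n)}$, $0\le i\le d$, satisfy
\begin{equation}\label{eq:main}
\big\|q_i^{(n)}\bx-\bp_i^{(n)}\big\|\le\big(q_i^{(n)}\big)^{-1/d}\big(\log q_i^{(n)}\big)^{600(d+1)^4}
\end{equation}
for almost all $\bx$ and all large $n$ (Theorem~\ref{thm:main}). Thus the expected strict inequality is false in Lagarias' class, and the Lyapunov spectrum can be as degenerate as convergence permits. The algorithm can be chosen to preserve Lebesgue measure. It can also be chosen to agree with any one of the classical algorithms outside a set of arbitrarily small measure. In the other direction, we prove that no algorithm of this class satisfies \eqref{eq:main} with a constant in place of the logarithmic factor (Theorem~\ref{thm:no}).

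Our result is reminiscent of the theorems of Arnold and Cong~\cite{AC97} and Arbieto and Bochi~\cite{AB03}, by which Lyapunov exponents can be made equal by changing a cocycle on a small set. There the base dynamics is fixed and invertible, and the change may depend on the past of the orbit. Here the matrices are integral, they determine the dynamics, and the past is not available. We recover the missing information from the future. Points are given labels that tie them to a very small target set, and the algorithm jumps only in such a way that the target is preserved. The labels are chosen at random, in the spirit of the random coding arguments of information theory (cf.~\cite{GP80}). We also use cutting and stacking, Lagarias' link between continued fractions and the diagonal flow on the space of lattices~\cite{Lag94}, and the method of counting by mixing~\cite{EM93}.

The paper is organized as follows. Section~\ref{sec:cf} recalls the formalism and Lagarias' conditions. In Section~\ref{sec:second} we introduce the quantity that governs the second Lyapunov exponent. Section~\ref{sec:lemmas} contains two preparatory lemmas. The inductive step of the construction is carried out in Section~\ref{sec:partial}, and the main theorem is proved in Section~\ref{sec:optimal}. Section~\ref{sec:dirichlet} deals with the necessity of an unbounded factor in~\eqref{eq:main}. We close with a comparison with the classical algorithms in Section~\ref{sec:comparison}.

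\section{Multidimensional continued fraction algorithms}\label{sec:cf}
Fix $d\ge2$. Let $\Delta$ be either the simplex $\{\bx\in\R^d:1\ge x_1\ge\cdots\ge x_d\ge0\}$ or the cube $[0,1]^d$; the latter is the domain of the Jacobi--Perron algorithm. Points $\bx$ are row vectors, and $\iota(\bx)=(1,x_1,\ldots,x_d)$. An \emph{algorithm} is a measurable map
\[
A:\Delta\to\Gamma=\mathrm{GL}(d+1,\Z)
\]
such that $\iota(\bx)A(\bx)^{-1}$ is a positive multiple of $\iota(T\bx)$ for some $T\bx\in\Delta$. It is \emph{nonnegative} if all its matrices have nonnegative entries. The rows of the cocycle
\[
A^{(n)}(\bx)=A(T^{n-1}\bx)\cdots A(T\bx)\,A(\bx)
\]
are denoted by $(q_i^{(n)},\bp_i^{(n)})$, $0\le i\le d$. The \emph{uniform approximation exponent} $\eta_A^*(\bx)$ is the supremum of all $\delta$ such that $\|\bx-\bp_i^{(n)}/q_i^{(n)}\|<(q_i^{(n)})^{-\delta}$ for all $i$ and all large~$n$.

The conditions of~\cite{Lag93} are the following; see also \cite{BST21,FS21}.
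\begin{description}
\item[(H1) Ergodicity] $T$ has an ergodic invariant probability measure $\mu$ which is absolutely continuous with respect to Lebesgue measure.
\item[(H2) Covering property] $T$ is piecewise continuous, and its Jacobian is nonzero almost everywhere.
\item[(H3) Semi-weak convergence] This quantitative form of weak convergence holds when the simplices spanned by the convergents shrink geometrically. We verify it in a uniform way: there are $C,c,n_0>0$ such that $\|\bx-\bp_i^{(n)}/q_i^{(n)}\|\le Ce^{-cn}$ for almost all $\bx$, all $i$, and all $n\ge n_0$.
\item[(H4) Boundedness] $\log\max(1,\|A\|)$ is $\mu$-integrable.
\item[(H5) Partial quotient mixing] $A$ is nonnegative, and the least $n$ for which $A^{(n)}(\bx)$ is strictly positive is an integrable function of~$\bx$.
\end{description}

Vectors carry the Euclidean norm and matrices the operator norm. We write $|X|$ for Lebesgue measure, $f\ll g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\ll g\ll f$. Throughout, we put
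\[
b=(d+1)^2\ge9.
\]

\section{The second Lyapunov exponent}\label{sec:second}
Let $G_k$ be the group of real $k\times k$ matrices of determinant $\pm1$, and let
\[
B_r=\{g\in G_d:\|g\|\le e^r,\ \|g^{-1}\|\le e^r\}.
\]
Then $B_r^{-1}=B_r$ and $B_rB_s\subset B_{r+s}$. For a row $\bx\in\R^d$, a column $\by\in\R^d$, $t\in\R$, and $g\in G_d$, we write
\[
[\bx,\by,t,g]=\begin{pmatrix}1&-\bx\\ \bo&I_d\end{pmatrix}\begin{pmatrix}1&\bo\\ \by&I_d\end{pmatrix}\begin{pmatrix}e^t&\bo\\ \bo&e^{-t/d}g\end{pmatrix},\qquad a_t=[\bo,\bo,t,I_d].
\]
These are coordinates on the open set of those $p\in G_{d+1}$ for which the top left entry of $p^{-1}$ is positive. In these coordinates Haar measure is $\dd\bx\dd\by\dd t\dd g$, since $\dd\by\dd t\dd g$ is a right Haar measure on the group formed by the last two factors.

We say that $M\in\Gamma$ \emph{acts at} $\bx$ if $\iota(\bx)M^{-1}=e^{-t}\iota(\bx')$ for some $t\in\R$ and $\bx'\in\R^d$. We then write $\bx'=M\cdot\bx$ and define $\by(M,\bx)$, the \emph{time} $t=t(M,\bx)$, and the \emph{distortion} $g(M,\bx)$ by
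\[
M\,[\bx,\bo,0,I_d]=[\bx',\by(M,\bx),t(M,\bx),g(M,\bx)].
\]
Put $D(M,\bx)=e^{-t/d}g(M,\bx)$. If $M$ has rows $(q_i,\bp_i)$, comparing entries gives
\begin{equation}\label{eq:rows}
\begin{aligned}
(q_1,\ldots,q_d)^{\top}&=e^t\,\by(M,\bx),& (\bp_i-q_i\bx)_{1\le i\le d}&=D(M,\bx),\\
q_0&=e^t\big(1-\bx'\by(M,\bx)\big),&\bp_0-q_0\bx&=-\bx'D(M,\bx).
\end{aligned}
\end{equation}
So $D(A^{(n)}(\bx),\bx)$ is the matrix $D^{(n)}(\bx)$ of \cite{HK02,BST21}, whose growth rate is $\lambda_2(A)$, and the distortion is this matrix rescaled to determinant $\pm1$. Our aim is to make the distortion grow subexponentially.

Multiplying out, we find
\begin{equation}\label{eq:action}
M\,[\bx,\by,t_0,g_0]=\big[\bx',\ \by(M,\bx)+e^{-t}D(M,\bx)\by,\ t+t_0,\ g(M,\bx)g_0\big].
\end{equation}
Hence times add and distortions multiply under composition. For $\omega=(\bx,\by)\in\R^{2d}$, let $M\omega$ be the pair formed by the first two coordinates on the right of~\eqref{eq:action}. The Jacobian of $\bx\mapsto M\cdot\bx$ is $e^{(d+1)t}$ and $|\det(e^{-t}D(M,\bx))|=e^{-(d+1)t}$. Therefore \emph{the map $\omega\mapsto M\omega$ preserves Lebesgue measure}. In sums over $M$, terms in which a matrix does not act are understood to be zero. Functions of $\bx$ are also regarded as functions of $\omega=(\bx,\by)$.

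Finally, if $M$ is nonnegative and $\bx,M\cdot\bx\in\Delta$, then $t(M,\bx)\ge0$. Indeed, $e^t$ is the largest entry of $e^t\iota(\bx)=\iota(\bx')M$, and this vector dominates the first row of~$M$.

\section{On counting and rounding}\label{sec:lemmas}
The only deep fact that we need is Moore's theorem~\cite{Moo66}: every closed noncompact subgroup of $\mathrm{SL}(d+1,\R)$ acts ergodically on the finite volume space
\[
\Gamma\backslash G_{d+1}=\mathrm{SL}(d+1,\Z)\backslash\mathrm{SL}(d+1,\R).
\]
Our first lemma says that integer matrices with prescribed time and moderate distortion connect any two sets with the expected frequency. It is important that no regularity of the sets is required. The decay estimate in the proof is a weak form of \cite[Chapter~V, Theorem~3.3.1]{HT92}, and the unfolding is as in~\cite{EM93}.

\begin{lemma}\label{lem:count}
Let $\Omega\subset\R^{2d}$ be compact. For every $\rho\ge1$ there is a continuous function $\kappa\ge0$ on $\R\times G_d$, vanishing outside $[-2,2]\times B_{\rho+2}$, with the following property. For $\tau\in\R$, put $\kappa_\tau(M,\bx)=\kappa(t(M,\bx)-\tau,g(M,\bx))$ and
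\[
\cT_\tau\psi(\omega)=\sum_{M\in\Gamma}\kappa_\tau(M,\omega)\,\psi(M\omega),\qquad
\cT_\tau^*\psi(\omega)=\sum_{M\in\Gamma}\kappa_\tau(M,M^{-1}\omega)\,\psi(M^{-1}\omega).
\]
Then every $\psi\in L^2(\R^{2d})$ supported in $\Omega$ satisfies
\[
\Big\|\cT_\tau\psi-\int\psi\Big\|_{L^2(\Omega)}+\Big\|\cT^*_\tau\psi-\int\psi\Big\|_{L^2(\Omega)}\ll e^{-\rho/2}\|\psi\|_2,
\]
where the implied constant depends only on $d$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $\pi$ be the representation of $G_{d+1}$ by right translations on $L^2(\Gamma\backslash G_{d+1})$, and let $L^2_0$ be the subspace of functions with mean zero. Embed $\mathrm{SL}(2,\R)$ in $G_d$ as the upper left block, and $G_d$ in $G_{d+1}$ by $g\mapsto[\bo,\bo,0,g]$. Then $\mathrm{SL}(2,\R)$ normalizes the copy of $\R^2$ formed by the matrices $[\bx,\bo,0,I_d]$ with $x_3=\cdots=x_d=0$. Let $\Pi$ be the spectral measure of this $\R^2$ on $L_0^2$. We have $\pi(g)\Pi(X)\pi(g)^{-1}=\Pi(gX)$ for $g\in\mathrm{SL}(2,\R)$, and $\Pi(\{0\})=0$ by Moore's theorem.

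The matrix $\alpha=\mathrm{diag}(e^\rho,e^{-\rho})$ maps the complement of $X_1=\{|\xi_1|\le e^{-\rho}|\xi_2|\}$ into $X_2=\{|\xi_2|\le e^{-\rho}|\xi_1|\}$. If $v\in L^2_0$ is $\mathrm{SO}(2)$-invariant, then the measure $\|\Pi(\cdot)v\|^2$ is rotation invariant, so $\|\Pi(X_j)v\|^2\ll e^{-\rho}\|v\|^2$ for $j=1,2$. For two such vectors $v,v'$ we get
\[
|\langle\pi(\alpha)v,v'\rangle|\le\|\Pi(X_1)v\|\,\|v'\|+\|v\|\,\|\Pi(X_2)v'\|\ll e^{-\rho/2}\|v\|\,\|v'\|.
\]
Let $\nu$ be the law of $k_1\alpha k_2$, with $k_1,k_2$ independent and uniform in $\mathrm{SO}(2)$. Then $\nu$ is supported in $B_\rho$, and $\pi(\nu)$ has norm $\ll e^{-\rho/2}$ on $L^2_0$.

Fix a continuous $\chi\ge0$ on $\R\times G_d$ with integral $1$ and support in $[-1,1]\times B_1$. For $\psi$ supported in $\Omega$, put $\tilde\psi([\bx,\by,t,g])=\psi(\bx,\by)\chi(t,g)$, extend it by zero to $G_{d+1}$, and let $\hat\psi(\Gamma p)=\sum_{M\in\Gamma}\tilde\psi(Mp)$. Since $\tilde\psi$ is supported in a fixed compact set, the number of nonzero terms is bounded. Thus $\|\hat\psi\|_2\ll\|\psi\|_2$, and $\int\hat\psi=\int\psi$. Let $V$ be the volume of $\Gamma\backslash G_{d+1}$ and define
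\[
\kappa(t,g)=V\iiint\chi(t_0,g_0)\,\chi(t+t_0,gg_0g_1)\dd t_0\dd g_0\dd\nu(g_1).
\]
This function has the required support. For real $\varphi,\psi$ supported in $\Omega$, unfolding and \eqref{eq:action} give
\[
\int\varphi\,\cT_\tau\psi=V\big\langle\hat\varphi,\pi(a_{-\tau})\pi(\nu)\hat\psi\big\rangle=\int\varphi\int\psi+O\big(e^{-\rho/2}\|\varphi\|_2\|\psi\|_2\big).
\]
As $\cT_\tau^*$ is the adjoint of $\cT_\tau$, both estimates follow.
\end{proof}

The second lemma replaces a random choice by a choice that is constant on cubes.

\begin{lemma}\label{lem:round}
For $a$ in a finite set, let $O_a\subset\R^d$ be bounded and open, and let $w_a\ge0$ be a measurable function that vanishes almost everywhere outside $O_a$. Assume that $\sum_aw_a\le1$. Let $X$ be a set of finite Lebesgue measure in a Euclidean space. For a family $\xi=(\xi_a)$ of bounded functions on $\R^d$, define functions on $X$ by
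\[
S_j\xi=\sum_a c_{j,a}\cdot(\xi_a\circ\pi_a)\qquad(1\le j\le J).
\]
Here $0\le c_{j,a}\le\Theta$, and the $\pi_a$ are measurable maps, defined where some $c_{j,a}$ is nonzero, under which null sets have null preimages. Then for every $\varepsilon>0$ there are disjoint sets $E_a\subset O_a$, each a finite union of open dyadic cubes, such that
\[
\sum_j\big\|S_j(\one_{E_a})_a-S_jw\big\|_1\le\varepsilon+\Big(J\,\Theta\,|X|\sum_j\|S_jw\|_1\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
On each dyadic cube of side $2^{-N}$ whose closure lies in $O_a$, let $w_a^N$ be the mean of $w_a$. Elsewhere let $w_a^N=0$. Then $\sum_aw_a^N\le1$ and $w_a^N\to w_a$ almost everywhere, so $S_jw^N\to S_jw$ in $L^1(X)$. Independently for each cube, put it into $E_a$ with probability $w_a^N$, and into none of these sets with the remaining probability.

At almost every point of $X$, the random variable $S_j(\one_{E_a})_a$ has mean $S_jw^N$. Two of its terms are independent if they refer to different cubes, and they have nonpositive covariance otherwise. Its variance is therefore at most $\Theta\,S_jw^N$. By the Cauchy--Schwarz inequality, the expectation of $\sum_j\|S_j(\one_{E_a})_a-S_jw^N\|_1$ is at most $(J\Theta|X|\sum_j\|S_jw^N\|_1)^{1/2}$. It remains to take $N$ large.
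\end{proof}

\section{Partial algorithms}\label{sec:partial}
\subsection{Definition}
A \emph{partial algorithm} $(E,A)$ consists of a finite disjoint union $E\subset\Delta$ of open dyadic cubes and a nonnegative matrix $A(\bx)\in\Gamma$, constant on each cube, such that $T\bx=A(\bx)\cdot\bx$ is defined and lies in $\Delta$ for all $\bx\in E$. We require that every orbit reaches $U=\Delta\setminus E$ within a bounded number of steps. Let $n(\bx)\ge0$ be the number of steps needed by $\bx$. We call
\[
W(\bx)=A^{(n(\bx))}(\bx)
\]
the \emph{run} of $\bx$, and $W(\bx)\cdot\bx\in U$ its \emph{exit}. The transfer operator
\[
Pf(\bz)=\sum_{\bx\in E,\ T\bx=\bz}f(\bx)\,e^{-(d+1)t(A(\bx),\bx)}
\]
is nilpotent, and the exit map sends the density $f$ to the density $\one_U\sum_{j\ge0}P^jf$.

For the rest of this section we fix a partial algorithm $(E_0,A_0)$, possibly with $E_0=\emptyset$. Let $P_0$ be its transfer operator and put
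\[
h=\sum_{j\ge0}P_0^j\one_\Delta.
\]
Then $1\le h\ll1$ on $\Delta$, we have $P_0h\le h$, and $h$ is continuous outside finitely many hyperplanes. We set
\[
Y=\Big[\frac1{4d},\frac1{2d}\Big]^d,\qquad Y^+=\Big[\frac1{8d},\frac5{8d}\Big]^d,\qquad\chi_Y=\frac{\one_Y}{|Y|}.
\]
We also fix a compact cube $Z\supset[-1,1]^d$ such that, for all $\bx\in\Delta$, the run of $\bx$ under $(E_0,A_0)$ maps $\{\bx\}\times[0,1]^d$ into $\Delta\times Z$. This is possible because only finitely many matrices occur as runs and their times are nonnegative. Implied constants now depend only on $d$ and $(E_0,A_0)$.

A partial algorithm $(E,A)$ extending $(E_0,A_0)$ has \emph{height} $r$ if $Ph\le h$ almost everywhere and if all $\bx\in\Delta$ satisfy
\[
n(\bx)\le e^r,\quad t(W(\bx),\bx)\le e^r,\quad g(W(\bx),\bx)\in B_r,\quad W(\bx)\big(\{\bx\}\times[0,1]^d\big)\subset\Delta\times Z.
\]
In particular, $(E_0,A_0)$ has height $r$ for all large $r$. We put
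\[
\beta=h-Ph,\qquad u=\int_Uh=\int\beta.
\]
Since $\sum_jP^j\beta=h$, we have $u>0$, and the exit map sends $\beta$ to $h\one_U$. To obtain an algorithm that preserves $h$, we have to send the mass $h\one_U$ back onto $\beta$. This will be done by jumps. We call $\gamma\in\Gamma$ a \emph{jump of order $r$} at $\bx\in\Delta$ if it acts at $\bx$ and
\begin{equation}\label{eq:jump}
t(\gamma,\bx)\le25dbr,\qquad\|D(\gamma,\bx)\|\le e^{-6br},\qquad\gamma\big(\{\bx\}\times Z\big)\subset\Delta\times Y^+.
\end{equation}
In this case $\by(\gamma,\bx)\in Y^+$. By \eqref{eq:rows}, the entries of the first column of $\gamma$ are positive and $\asymp e^{t(\gamma,\bx)}$. For large $r$ the other entries are integers greater than $-1$. Hence $\gamma$ is nonnegative, and $\|\gamma\|\ll e^{t(\gamma,\bx)}$.

\subsection{Extending a partial algorithm}
The next proposition is the core of the construction. It joins exponentially many runs together, while the logarithm of the distortion grows only by a constant factor.

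\begin{proposition}\label{prop:extend}
Let $r$ be sufficiently large, and let $(E,A)$ have height $r$. Let $\cF$ be a set of at most $r$ measurable functions $f$ with $0\le f\le h\one_U$, and assume $h\one_U\in\cF$. Then $(E,A)$ has an extension $(E',A')$ of height $17br$ such that $A'(\bx)$ is a jump of order $r$ at every $\bx\in E'\setminus E$, and whose transfer operator $P'$ satisfies
\begin{equation}\label{eq:mix}
\|P'f-\vartheta_f\beta\|_1\le e^{-2r}\quad\text{for all }f\in\cF,\qquad\text{where }\vartheta_f=\frac1u\int f.
\end{equation}
In particular, $\int_{\Delta\setminus E'}h\le e^{-2r}$.
\end{proposition}

The idea is to attach to most $\bx\in U$ a matrix $M$ of controlled distortion that maps $\bx$ into a very small target set. We permit a jump $\gamma$ from $\bx$ only if the run $W$ after it ends at a point whose matrix $M'$ satisfies $M=M'W\gamma$. Products along orbits then telescope. Because the target is so small, a great many points share the same target point, and the law of large numbers lets us move almost all of the mass in this way.

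\begin{proof}
We use the parameters
\[
L=\lfloor e^r\rfloor,\qquad m=\lceil e^{4r}\rceil,\qquad\sigma=e^{-4br},\qquad\rho=8br,\qquad\ell=\lceil3d\rho\rceil,
\]
and we apply Lemma~\ref{lem:count} with this $\rho$ and $\Omega=[0,1]^d\times Z$.

\medskip\noindent\emph{Step 1: Densities on $\R^{2d}$.}
Put $\Phi_f(\bx,\by)=f(\bx)\chi_Y(\by)$ and $\tilde\beta(\bz,\by)=\beta(\bz)\chi_Y(\by)$. For $\bz\in\Delta$ let $s(\bz)=\lfloor t(W(\bz),\bz)\rfloor\in\{0,\ldots,L\}$. Let $\Psi_s$ be the image of the density $\tilde\beta\,\one_{\{s(\bz)=s\}}$ under $(\bz,\by)\mapsto W(\bz)(\bz,\by)$. As matrices preserve Lebesgue measure,
\[
\Psi_s(\omega)=\sum_W\tilde\beta(W^{-1}\omega),
\]
where the sum is over those $W$ for which $W^{-1}\omega=(\bz,\by)\in\Delta\times Y$, $W(\bz)=W$, and $s(\bz)=s$. The function $\Psi_s$ vanishes outside $U\times Z$, and
\begin{equation}\label{eq:marg}
\sum_s\int\Psi_s(\bx,\by)\dd\by=h(\bx)\one_U(\bx).
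\end{equation}
For each $W$ in the sum, the matrix
\[
W^{-1}[\omega,s,I_d]=[\bz,\by,s-t(W,\bz),g(W,\bz)^{-1}]
\]
and its inverse have norm $\ll e^r$. For two such matrices $W_1,W_2$, the $b$ integer entries of $W_1^{-1}W_2$ are therefore $\ll e^{2r}$. This gives
\begin{equation}\label{eq:Psi}
\|\Psi_s\|_\infty\ll e^{2br},\qquad\|\Psi_s\|_2\ll e^{br}.
\end{equation}

\medskip\noindent\emph{Step 2: Labels.}
The target is $\cK=[0,\sigma^{1/d}]^d\times[0,1]^d$, which has measure $\sigma$. We also need the slightly smaller set $\cK'=[0,\sigma^{1/d}]^d\times[e^{-3r},1-e^{-3r}]^d$. A \emph{label} is a pair $a=(i,M)$ with $1\le i\le m$ and $M\in\Gamma$. Its weight at $\bx\in\Delta$ is
\[
v_a(\bx)=\frac{\kappa_{\ell+i}(M,\bx)}{m\sigma}\int\one_{\cK}(M(\bx,\by))\,\chi_Y(\by)\dd\by.
\]
If $v_a(\bx)\neq0$, then $M$ lies in a compact subset of $G_{d+1}$ by \eqref{eq:action}. So only finitely many labels have a nonzero weight, and we discard the others. The total weight $F=\sum_av_a$ is an average over $i$ and $\by$ of $\cT_{\ell+i}(\one_{\cK}/\sigma)$. Lemma~\ref{lem:count} yields
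\begin{equation}\label{eq:F}
\|F-1\|_{L^1(\Delta)}\ll e^{-\rho/2}\sigma^{-1/2}=e^{-2br}.
\end{equation}

Let $\cI=\{\ell+L+1,\ldots,m\}$. For a family $\xi=(\xi_a)$ of functions on $\Delta$, and for $i\in\cI$, $f\in\cF$, $\omega\in\cK'$, we define
\begin{align*}
\Out_{i,f}\,\xi\,(\omega)&=\sum_M\big(\Phi_f\,\xi_{(i,M)}\big)(M^{-1}\omega),\\
\In_i\,\xi\,(\omega)&=\sum_{s=0}^L\sum_M\big(\Psi_s\,\xi_{(i-\ell-s,M)}\big)(M^{-1}\omega).
\end{align*}
These are the mass that leaves $U$ and the mass that is needed to fill $\beta$, both counted at stage $i$ on the way to the target point $\omega$. We want them to be close to $\vartheta_fc$ and $c$, respectively, where $c=u/(m\sigma)$. So we put
\[
\cE(\xi)=\sum_{i\in\cI}\Big(\|\In_i\,\xi-c\|_{L^1(\cK')}+\sum_{f\in\cF}\|\Out_{i,f}\,\xi-\vartheta_fc\|_{L^1(\cK')}\Big).
\]

Suppose that $\kappa_{\ell+j}(M,\bx)\ne0$ for some $j\ge1$. Then $e^{-t(M,\bx)}\|D(M,\bx)\|\le e^{-\rho}$. By \eqref{eq:action}, if $M(\bx,\by)\in\cK'$ for one $\by\in Z$, then $M(\bx,\by)\in\cK$ for all $\by\in Y$, and the integral in $v_{(j,M)}(\bx)$ equals $1$. On $\cK'$ we therefore have
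\[
\Out_{i,f}\,v=\frac{\cT^*_{\ell+i}\Phi_f}{m\sigma},\qquad\In_i\,v=\frac1{m\sigma}\sum_{s=0}^L\cT^*_{i-s}\Psi_s.
\]
Note that $\int\Phi_f=\vartheta_fu$ and $\sum_s\int\Psi_s=u$. From Lemma~\ref{lem:count}, \eqref{eq:Psi}, and the Cauchy--Schwarz inequality we obtain
\[
\cE(v)\ll\sigma^{-1/2}e^{-\rho/2}\big((L+1)e^{br}+r\big)\ll e^{-(b-1)r}\le e^{-8r}.
\]

By \eqref{eq:marg}, every nonnegative family $\xi$ satisfies
\begin{equation}\label{eq:mass}
\sum_{i\in\cI}\Big(\|\In_i\,\xi\|_1+\sum_{f\in\cF}\|\Out_{i,f}\,\xi\|_1\Big)\le(r+1)\int_Uh\sum_a\xi_a.
\end{equation}
Put $w_a=\one_Uv_a/\max(1,F)$, so that $\sum_aw_a\le1$. Applying \eqref{eq:mass} to $v-w$ and using \eqref{eq:F}, we get $\cE(w)\ll e^{-8r}$.

For $a=(i,M)$, let $O_a$ be the set of interior points $\bx$ of $U$ at which $M$ acts and
\begin{equation}\label{eq:label}
|t(M,\bx)-\ell-i|<3,\qquad\|g(M,\bx)^{\pm1}\|<e^{\rho+3}.
\end{equation}
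We apply Lemma~\ref{lem:round} to $w$ and the operators $\In_i$, $\Out_{i,f}$, with $X=\cK'$, $J\le(r+1)m$, and $\Theta\ll e^{2br}$. In view of \eqref{eq:mass}, the resulting error is $\ll r(me^{2br}\sigma)^{1/2}\ll re^{-7r}$. We thus obtain disjoint sets $U_a\subset O_a$, each a finite union of open dyadic cubes, with
\begin{equation}\label{eq:E}
\cE\big((\one_{U_a})_a\big)\le e^{-6r}.
\end{equation}
The points of $U_a$ are said to \emph{have label} $a$. From now on, $\In_i$ and $\Out_{i,f}$ denote the functions associated with $(\one_{U_a})_a$. We put $N_i=\max(\In_i,\Out_{i,h\one_U})$, and quotients by $N_i$ are taken to be $0$ where $N_i=0$.

\medskip\noindent\emph{Step 3: Random jumps.}
Let $\bx$ have label $(i,M)$ with $i\in\cI$. We call $\gamma\in\Gamma$ \emph{compatible} with $\bx$ if $\bz=\gamma\cdot\bx$ lies in $\Delta$ and the exit of $\bz$ has a label $(j,M')$ such that
\begin{equation}\label{eq:compat}
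M=M'\,W(\bz)\,\gamma,\qquad j=i-\ell-s(\bz).
\end{equation}
Only finitely many matrices $\gamma$ occur in this way. For compatible $\gamma$ we put
\[
w_\gamma(\bx)=\int\chi_Y(\by)\,\tilde\beta(\gamma(\bx,\by))\,\frac{\one_{\cK'}}{N_i}\big(M(\bx,\by)\big)\dd\by,
\]
and we put $w_\gamma(\bx)=0$ in all other cases.

Fix $\bx$ and $\by$ with $\omega=M(\bx,\by)\in\cK'$. After inserting the formula for $\Psi_s$, the terms of $\In_i(\omega)$ are indexed by pairs $(M',W)$. The map $(M',W)\mapsto\gamma=W^{-1}M'^{-1}M$ is injective on these pairs, since $\gamma$ determines $\bz$ and hence $W=W(\bz)$. It identifies $\In_i(\omega)$ with the sum of $\tilde\beta(\gamma(\bx,\by))$ over all compatible $\gamma$. Consequently $\sum_\gamma w_\gamma\le1$.

If we jump from $\bx$ by $\gamma$ with probability $w_\gamma(\bx)$, then $f$ is sent to the density
\[
Rf(\bz)=\sum_\gamma\big(f\,w_\gamma\,e^{-(d+1)t(\gamma,\cdot)}\big)(\gamma^{-1}\cdot\bz).
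\]
If the exit of $\bz$ has a label $(j,M')$, we call $i=j+\ell+s(\bz)$ the \emph{index} of $\bz$ and write $\omega(\bz,\by')=M'W(\bz)(\bz,\by')$. We have $Rf(\bz)=0$ unless $\bz$ has an index $i\in\cI$. In that case we substitute $(\bz,\by')=\gamma(\bx,\by)$ in $w_\gamma$, so that $\dd\by'=e^{-(d+1)t(\gamma,\bx)}\dd\by$, and we sum over $M=M'W(\bz)\gamma$ instead of $\gamma$. This gives
\[
Rf(\bz)=\beta(\bz)\int\chi_Y(\by')\,\frac{\one_{\cK'}\,\Out_{i,f}}{N_i}\big(\omega(\bz,\by')\big)\dd\by'.
\]
In particular, $Rf\le\beta$ for all $f\in\cF$.

The map $(\bz,\by')\mapsto\omega(\bz,\by')$ sends the part of $\tilde\beta$ of index $i$ to a density that equals $\In_i$ on $\cK'$. Hence
\[
\|Rf-\vartheta_f\beta\|_1\le\sum_{i\in\cI}\int_{\cK'}\In_i\,\Big|\frac{\Out_{i,f}}{N_i}-\vartheta_f\Big|+\Big(u-\sum_{i\in\cI}\int_{\cK'}\In_i\Big).
\]
As $\In_i\le N_i$, the first integrand is at most $|\Out_{i,f}-\vartheta_fc|+|N_i-c|$. So the first sum is at most $2e^{-6r}$ by \eqref{eq:E}. The last bracket is at most
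\[
e^{-6r}+u\Big(1-\frac{m-\ell-L}{m}\cdot\frac{|\cK'|}{\sigma}\Big)\ll e^{-3r}.
\]
We have shown that
\begin{equation}\label{eq:R}
Rf\le\beta,\qquad\|Rf-\vartheta_f\beta\|_1\ll e^{-3r}\qquad(f\in\cF).
\end{equation}

\medskip\noindent\emph{Step 4: Deterministic jumps.}
Let $O_\gamma$ be the set of points $\bx$ with the following two properties.
\begin{enumerate}
\item[(a)] The point $\bx$ has a label $(i,M)$, the point $\bz=\gamma\cdot\bx$ lies in the interior of $\Delta$, and its exit $\bx'$ has a label $(j,M')$ with $j<i$ and $M=M'W(\bz)\gamma$.
\item[(b)] $|t(\gamma,\bx)-\ell|<8$, and $\by(\gamma,\bx)$ has distance less than $1/(16d)$ from $Y$.
\end{enumerate}
This set is open, because $E$ and the sets $U_a$ consist of open cubes. By (a) and \eqref{eq:label},
\[
g(\gamma,\bx)=g(W(\bz),\bz)^{-1}g(M',\bx')^{-1}g(M,\bx)\in B_{2\rho+r+6}.
\]
Together with $t(\gamma,\bx)>\ell-8$, this gives
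\begin{equation}\label{eq:Dgamma}
\|D(\gamma,\bx)\|\le e^{-(\ell-8)/d+2\rho+r+6}\le e^{-6br}.
\end{equation}
It follows from (b) and \eqref{eq:action} that $\gamma$ is a jump of order $r$ at every point of $O_\gamma$.

We claim that $w_\gamma$ vanishes almost everywhere outside $O_\gamma$. If $w_\gamma(\bx)>0$, then (a) holds unless $\bz$ lies on the boundary of $\Delta$. By \eqref{eq:label} and \eqref{eq:compat}, the time
\[
t(\gamma,\bx)=t(M,\bx)-t(M',\bx')-t(W(\bz),\bz)
\]
differs from $\ell$ by less than $7$, so \eqref{eq:Dgamma} holds. Moreover, $\gamma(\bx,\by)\in\Delta\times Y$ for some $\by\in Y$. With \eqref{eq:action} and \eqref{eq:Dgamma}, this gives (b) and proves the claim.

Put $\zeta=e^{-3r}$. We apply Lemma~\ref{lem:round} to the weights $(1-\zeta)w_\gamma$ and the operators
\[
S_f\,\xi\,(\bz)=\sum_\gamma\big(f\,\one_{O_\gamma}\,e^{-(d+1)t(\gamma,\cdot)}\,\xi_\gamma\big)(\gamma^{-1}\cdot\bz)\qquad(f\in\cF),
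\]
with $X=\Delta$, $J\le r$, and $\Theta\ll e^{-\ell}$. The resulting error is $\ll re^{-\ell/2}$. We obtain disjoint finite unions of cubes $E_\gamma\subset O_\gamma$ such that
\begin{equation}\label{eq:S}
\|S_f(\one_{E_\gamma})_\gamma-(1-\zeta)Rf\|_1\le e^{-6r}\qquad(f\in\cF).
\end{equation}

The density $\beta'=S_{h\one_U}(\one_{E_\gamma})_\gamma$ may exceed $\beta$ on a small set. Where $\beta'\ge\beta$, \eqref{eq:R} gives $\beta'-(1-\zeta)R(h\one_U)\ge\zeta\beta'$. Hence $\int_{\{\beta'\ge\beta\}}\beta'\le e^{-3r}$ by \eqref{eq:S}. Both $\beta$ and $\beta'$ are continuous outside finitely many hyperplanes, so $\{\beta'<\beta\}$ is open up to a null set. We can therefore choose finite unions of open dyadic cubes $E_\gamma'\subset E_\gamma$ such that $\gamma\cdot\bx\in\{\beta'<\beta\}$ for almost all $\bx\in E'_\gamma$ and
\[
\sum_\gamma\int_{E_\gamma\setminus E_\gamma'}h\le2e^{-3r}.
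\]

Let $E'=E\cup\bigcup_\gamma E'_\gamma$, with $A'=A$ on $E$ and $A'=\gamma$ on $E'_\gamma$. Then $P'(h\one_U)\le\beta$, and so $P'h\le Ph+\beta=h$. The last estimate, \eqref{eq:R}, and \eqref{eq:S} give $\|P'f-\vartheta_f\beta\|_1\ll e^{-3r}$, which proves \eqref{eq:mix} for large $r$. Taking $f=h\one_U$ and integrating, we get $\int_{\Delta\setminus E'}h\le e^{-2r}$.

\medskip\noindent\emph{Step 5: The new runs.}
Let $\bx\in\Delta$. Its orbit under $(E',A')$ first follows the old run $W(\bx)$ to a point $\bx_0\in U$. If $\bx_0\notin E'$, there is nothing to prove. Otherwise it continues with a jump $\gamma_1$ and an old run $W_1$ to a point $\bx_1\in U$, and so on. By (a), the points $\bx_k$ have labels $(i_k,M_k)$ with
\[
i_0>i_1>\cdots,\qquad M_{k-1}=M_kW_k\gamma_k.
\]
Thus the orbit leaves $E'$ after $k\le m$ jumps, and the new run of $\bx$ is
\[
W_k\gamma_k\cdots W_1\gamma_1W(\bx)=M_k^{-1}M_0\,W(\bx).
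\]
It has at most $(m+1)(e^r+1)$ steps. By \eqref{eq:label}, its time is at most $e^r+m+6$ and its distortion lies in $B_{r+2\rho+6}\subset B_{17br}$. In the $\by$-coordinate, old runs map $[0,1]^d$ into $Z$ and jumps map $Z$ into $Y^+\subset[0,1]^d$. Hence the new run maps $[0,1]^d$ into $Z$, and $(E',A')$ has height $17br$.
\end{proof}

\section{Algorithms with optimal approximation exponent}\label{sec:optimal}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$. There is a nonnegative algorithm $A$ on $\Delta$ with the following properties.
\begin{enumerate}
\item[(i)] Up to a null set, $\Delta$ is a countable disjoint union of open cubes on which $A$ is constant.
\item[(ii)] $A$ satisfies (H1) to (H5). The density of $\mu$ is bounded and bounded away from zero, and $\int\|A\|^\delta\dd\mu<\infty$ for some $\delta>0$.
\item[(iii)] Inequality \eqref{eq:main} holds for almost all $\bx\in\Delta$, all $0\le i\le d$, and all large $n$.
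\item[(iv)] We have $\eta_A^*(\bx)=1+1/d$ for almost all $\bx\in\Delta$, and
\[
\lambda_2(A)=\cdots=\lambda_{d+1}(A)=-\lambda_1(A)/d<0.
\]
\end{enumerate}
Moreover, either one of the following can be arranged.
\begin{enumerate}
\item[(v)] $\mu$ is normalized Lebesgue measure.
\item[(v$'$)] $A=A_0$ outside a set of Lebesgue measure less than $\varepsilon$. Here $\varepsilon>0$ is arbitrary, and $A_0$ is any given nonnegative algorithm which is locally constant on an open set of full measure and whose periodic points form a null set.
\end{enumerate}
\end{theorem}

The algorithms of Selmer, Brun, and Jacobi--Perron satisfy the assumptions of (v$'$) in every dimension. Indeed, none of their matrices is a permutation matrix. So no product of these nonnegative matrices is scalar, and each product fixes only a null set of points.

\begin{proof}
\emph{The initial partial algorithm.}
For (v) we take $E_0=\emptyset$, so that $h=1$. For (v$'$) we may assume $\varepsilon<1$. Let $T_0$ be the map of $A_0$, and choose $N$ with $(1-\varepsilon/4)^N<\varepsilon/4$. Null sets have null preimages under $T_0$, so the eventually periodic points form a null set. Hence, for a fine dyadic grid and all $\bx$ outside a set of measure $\varepsilon/4$, the points $\bx,\ldots,T_0^{N-1}\bx$ lie in distinct cubes of the grid.

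Let $X$ be the union of a random family of these cubes, each chosen independently with probability $\varepsilon/4$. The expected measure of the set of $\bx\in\Delta$ that lie in $X$, or whose first $N$ iterates miss $X$, is less than $3\varepsilon/4$. Fix an $X$ for which this measure is less than $3\varepsilon/4$. The remaining points of $\Delta$ contain an open set of the same measure on which $A_0$ is locally constant. Inside it we choose a finite union $E_0$ of open dyadic cubes with $|\Delta\setminus E_0|<\varepsilon$. Every orbit starting in $E_0$ reaches $X$, and so leaves $E_0$, within $N$ steps. Thus $(E_0,A_0)$ is a partial algorithm.

\medskip\noindent\emph{Construction of $A$.}
Let $h$ be as in Section~\ref{sec:partial}. We write $\mu$ for the measure with density $h$; it is normalized at the end. Put $K=17b$ and $r_k=K^kr_0$, where $r_0\ge1$ is so large that $(E_0,A_0)$ has height $r_0$ and Proposition~\ref{prop:extend} applies for all $r\ge r_0$. Let $Q_1=\Delta$, and let $Q_2,Q_3,\ldots$ be the dyadic cubes contained in $\Delta$.

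Suppose that $(E_k,A_k)$ has been constructed and has height $r_k$. Denote the associated objects by $U_k,P_k,W_k,\beta_k,u_k$. Since $P_kh\le h$, the functions
\[
f_{k,j}=\frac{\one_{U_k}}{e^{r_k}+1}\sum_{n\ge0}P_k^n(h\one_{Q_j})\qquad(1\le j\le k)
\]
lie between $0$ and $h\one_{U_k}$. Proposition~\ref{prop:extend}, applied to these functions and $h\one_{U_k}$, provides an extension $(E_{k+1},A_{k+1})$ of height $r_{k+1}$ with
\begin{equation}\label{eq:U}
\mu(U_{k+1})\le e^{-2r_k}.
\end{equation}
Let $A=A_k$ on $E_k$ for all $k$, and let $A$ be the identity matrix on the null set $\bigcap_kU_k$. Then (i) and (H2) hold, and $A=A_0$ on $E_0$. By monotone convergence, the image of $\mu$ under $T$ is at most $\mu$. The total masses agree, so $\mu$ is invariant. This also settles (v) and (v$'$).

\medskip\noindent\emph{Ergodicity.}
Let $X$ be measurable with $T^{-1}X=X$, and put $\theta_k=u_k^{-1}\int_X\beta_k$. Since $(e^{r_k}+1)f_{k,j}$ is the image of $h\one_{Q_j}$ under the exit map, we have
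\[
(e^{r_k}+1)\int_Xf_{k,j}=\mu(X\cap Q_j),\qquad(e^{r_k}+1)\int f_{k,j}=\mu(Q_j).
\]
Moreover, $\int_XP_{k+1}f_{k,j}=\int_{X\cap E_{k+1}}f_{k,j}$, and this differs from $\int_Xf_{k,j}$ by at most $\mu(U_{k+1})$. Integrating \eqref{eq:mix} over $X$ and using \eqref{eq:U}, we get
\[
\big|\mu(X\cap Q_j)-\theta_k\,\mu(Q_j)\big|\le2(e^{r_k}+1)e^{-2r_k}\qquad(j\le k).
\]
The case $j=1$ shows that $\theta_k\to\mu(X)/\mu(\Delta)$. So $X$ has the same relative measure in all dyadic cubes. By Lebesgue's density theorem, $X$ or its complement is null. This proves (H1).

\medskip\noindent\emph{Integrability.}
Let $k\ge1$. On $E_{k+1}\setminus E_k$ we have $\|A\|\ll e^{25dbKr_{k-1}}$ by \eqref{eq:jump}, and this set has measure at most $e^{-2r_{k-1}}$ by \eqref{eq:U}. On $E_1$ the algorithm takes finitely many values. Hence $\|A\|^\delta$ is integrable for $\delta=1/(25dbK)$, and (H4) follows.

\medskip\noindent\emph{The convergents.}
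For almost every $\bx$, the whole orbit stays in $\bigcup_kE_k$. For such $\bx$, let $t_n,g_n,D_n$ be the values of $t,g,D$ at $(A^{(n)}(\bx),\bx)$. The orbit alternates between runs of $(E_0,A_0)$, which may be empty and have bounded length, and jumps. Such a run has $\|D\|\le e^{r_0}$, whereas a jump has $\|D\|\le e^{-6br_0}$. As $|\det D_n|=e^{-t_n}$, there is $c>0$ such that, uniformly in $\bx$,
\begin{equation}\label{eq:exp}
\|D_n\|\ll e^{-cn},\qquad e^{t_n}\gg e^{cn}.
\end{equation}

If $n$ exceeds the length of all runs of $(E_0,A_0)$, then $A^{(n)}(\bx)=VM$, where $M$ ends with a jump and $V$ belongs to a fixed finite set of nonnegative matrices in $\Gamma$. Following the point $(\bx,\bo)$ through the runs and jumps, we see that $\by(M,\bx)\in Y^+$. By \eqref{eq:rows}, all entries of the first column of $M$ are $\asymp e^{t(M,\bx)}\asymp e^{t_n}$. The same is then true for $VM$. Using \eqref{eq:rows} again, we obtain
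\begin{equation}\label{eq:conv}
q_i^{(n)}\asymp e^{t_n},\qquad\|q_i^{(n)}\bx-\bp_i^{(n)}\|\ll\|D_n\|=e^{-t_n/d}\|g_n\|\qquad(0\le i\le d).
\end{equation}
Now (H3) follows from \eqref{eq:exp} and \eqref{eq:conv}. These estimates also show that, for a constant $C$, the matrix $A^{(n)}(\bx)$ is strictly positive when $n\ge C(1+\log(1/\min_jx_j))$. This bound is integrable, so (H5) holds, and (ii) is proved.

\medskip\noindent\emph{The distortion.}
By \eqref{eq:U} and invariance, the set of $\bx$ such that $T^n\bx\in U_k$ for some $n\le e^{r_{k-1}}$ has measure $\ll e^{-r_{k-1}}$. By the Borel--Cantelli lemma, almost every $\bx$ lies in only finitely many of these sets. For such $\bx$ and large $n$, choose $k$ with $e^{r_{k-2}}<n\le e^{r_{k-1}}$. Then $A^{(n)}(\bx)=W_k(T^n\bx)^{-1}W_k(\bx)$, so $g_n\in B_{2r_k}$. Since $r_k=K^2r_{k-2}\le K^2\log n$, we get
\begin{equation}\label{eq:poly}
\|g_n^{\pm1}\|\le n^{2K^2}=n^{578(d+1)^4}.
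\end{equation}
By \eqref{eq:exp} and \eqref{eq:conv} we have $n\ll\log q_i^{(n)}$ for large $n$. So \eqref{eq:conv} and \eqref{eq:poly} give (iii).

In particular, $\eta_A^*\ge1+1/d$ almost everywhere. Conversely, $\|D_n\|\ge e^{-t_n/d}$. Hence for each large $n$ some $i$ satisfies $\|q_i^{(n)}\bx-\bp_i^{(n)}\|\gg(q_i^{(n)})^{-1/d}$, and $\eta_A^*\le1+1/d$.

Finally, $A^{(n)}(\bx)=[T^n\bx,\by_n,t_n,g_n]\,[\bx,\bo,0,I_d]^{-1}$, where $\by_n$ is bounded by \eqref{eq:rows} and \eqref{eq:conv}. By \eqref{eq:poly}, one singular value of $A^{(n)}(\bx)$ is $\asymp e^{t_n}$ and the other $d$ are $e^{-t_n/d+O(\log n)}$. By Birkhoff's theorem and \eqref{eq:exp}, $t_n/n$ tends to a positive constant almost everywhere. This proves (iv).
\end{proof}

\section{On Dirichlet's inequality}\label{sec:dirichlet}
The convergents of the regular continued fraction satisfy $q|qx-p|<1$. We now show that there is no analogue in higher dimensions, whatever the shape of the sets on which the algorithm is constant. The first part of the proof is the standard circumcenter argument for bounded cocycles.

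\begin{theorem}\label{thm:no}
Let $d\ge2$, and let $A$ be an algorithm satisfying (H1), (H4), and (H5). Then
\[
\limsup_{n\to\infty}\ \Big(\max_iq_i^{(n)}\Big)^{1/d}\ \max_i\big\|q_i^{(n)}\bx-\bp_i^{(n)}\big\|=\infty\qquad\text{for $\mu$-almost all }\bx.
\]
\end{theorem}

\begin{proof}
Write $A^{(n)}(\bx)[\bx,\bo,0,I_d]=[T^n\bx,\by_n,t_n,g_n(\bx)]$. We have
\begin{equation}\label{eq:tq}
e^{t_n}=q_0^{(n)}+\sum_{j=1}^d(T^n\bx)_j\,q_j^{(n)}\le(d+1)\max_iq_i^{(n)}.
\end{equation}
By \eqref{eq:rows}, it suffices to show that $g_n(\bx)$ is unbounded almost everywhere. The set where it is bounded is invariant, so assume that this set has full measure.

The space $G_d/\mathrm{O}(d)$ of positive definite matrices of determinant $1$ is a complete CAT(0) space, and in such a space every nonempty bounded set has a unique circumcenter \cite[II.2.7 and II.10]{BH99}. Let $o$ be the base point. Write the circumcenter of the set of accumulation points of $g_n(\bx)^{-1}o$ as $g_*(\bx)o$, with $g_*(\bx)\in G_d$ symmetric and positive definite. Then $g_*$ is measurable, and the relation $g_{n+1}(\bx)=g_n(T\bx)g_1(\bx)$ implies
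\[
g_n(\bx)\,g_*(\bx)\in g_*(T^n\bx)\,\mathrm{O}(d).
\]

By Lusin's theorem there is a compact set $Q$ in the interior of $\Delta$ such that $\mu(Q)>0$ and $g_*$ is continuous on $Q$. As the denominators are nonnegative, \eqref{eq:rows} and \eqref{eq:tq} show that $\by_n$ lies in a fixed compact cube $Z_0$ whenever $T^n\bx\in Q$. The set
\[
\Sigma=\big\{[\bz,\by,t,g_*(\bz)k]:\ \bz\in Q,\ \by\in Z_0,\ |t|\le1,\ k\in\mathrm{O}(d)\big\}
\]
is compact. It has Haar measure zero, because $\mathrm{O}(d)$ is a null set in $G_d$ for $d\ge2$. With $p=[\bx,\bo,0,g_*(\bx)]$, \eqref{eq:action} gives
\begin{equation}\label{eq:visit}
A^{(n)}(\bx)\,p\,a_{-t}\in\Sigma\qquad\text{if }T^n\bx\in Q\text{ and }|t-t_n|\le1.
\end{equation}

For almost all $\bx$ the matrices $A^{(n)}(\bx)$ are pairwise distinct. Otherwise a product of nonnegative matrices along the orbit is the identity, the orbit is eventually periodic with permutation matrices, and (H5) excludes this almost everywhere. If $T^n\bx,T^{n'}\bx\in Q$ and $t_n,t_{n'}$ lie in the same unit interval, then \eqref{eq:visit} shows that $A^{(n)}(\bx)A^{(n')}(\bx)^{-1}$ belongs to the finite set $\Gamma\cap\Sigma\Sigma^{-1}$. So a unit interval contains $t_n$ for only a bounded number of $n$ with $T^n\bx\in Q$. By Birkhoff's theorem these $n$ have positive density, and $0\le t_n=O(n)$ by (H4). It follows from \eqref{eq:visit} that the orbit $(\Gamma pa_{-t})_{t\ge0}$ lies in the compact null set $\Gamma\backslash\Gamma\Sigma$ for a set of times of positive upper density.

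On the other hand, by the theorems of Moore and Birkhoff, the orbit $(\Gamma p'a_{-t})_{t\ge0}$ is equidistributed in $\Gamma\backslash G_{d+1}$ for Haar almost every $p'$. We have
\[
[\bx,\by,t_0,g]\,a_{-t}=[\bx,\bo,0,I_d]\,a_{-t}\,[\bo,e^{-(1+1/d)t}\by,t_0,g],
\]
and the last factor converges as $t\to\infty$. Hence equidistribution depends only on $\bx$. It holds for Lebesgue almost every $\bx$, and so for $\mu$-almost every $\bx$, simultaneously for all $\by,t_0,g$. In particular it holds for $p$. But an equidistributed orbit visits a compact null set with density zero. This contradiction proves the theorem.
\end{proof}

\section{Comparison with the classical algorithms}\label{sec:comparison}
For $d=11$, the heuristic estimates of \cite{BST21} for the uniform approximation exponent are $0.3636$ for Selmer, $0.9799$ for Brun, and $0.9933$ for Jacobi--Perron. By Theorem~\ref{thm:main}, each of these algorithms agrees, outside a set of arbitrarily small measure, with an algorithm whose exponent is exactly $12/11$. The theorem says nothing about the exponents of the unmodified algorithms. It shows that the loss of strong convergence observed in \cite{BST21} is not forced by the absence of memory, the nonnegativity of the matrices, or conditions (H1) to (H5).

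Like the Jacobi--Perron algorithm, our algorithms use infinitely many matrices, whose norms have a finite moment of positive order. Unlike it, they come from an existence proof, and we make no claim about their practical efficiency. The cubes on which they are constant are not required to form a Markov partition. This is why the simplicity criteria used in \cite{BG01,FS21} do not apply. We do not know whether an algorithm with finitely many matrices can satisfy (H1) to (H5) and attain Dirichlet's exponent, nor how slowly the unbounded factor in Theorem~\ref{thm:no} can grow.

\end{document}
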